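# Overflow probabilities of Jackson networks at the cost of a relaxation time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the probability that a busy period of a stable Jackson network reaches an overflow set. The best previous algorithm takes O(n) steps for a buffer of size n. We give algorithms for every network and every overflow set whose number of steps is bounded independently of the set. The bound is linear in an explicit relaxation parameter, which is polynomial in the number d of stations when the rates are well conditioned. We also show that importance sampling of complete overflow paths cannot achieve this: it needs at least order n steps, and exponentially many in d even for tandem queues.

## 1. Introduction

### The problem

Consider an open Jackson network with d single-server stations. The external arrival rates are λ_i, the service rates are μ_i, and the routing matrix is R = (r_ij). Put λ = Σλ_i and r_i0 = 1 − Σ_j r_ij. We assume that every station receives traffic and every customer eventually leaves.

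The throughputs solve Λ_j = λ_j + Σ_i Λ_i r_ij. We assume stability, ρ_i = Λ_i/μ_i < 1, and normalise time so that λ + Σμ_i = 1.

Let X be the uniformised queue-length chain, with kernel P. At each step, a customer arrives at i with probability λ_i, or a service from i to j occurs with probability μ_i r_ij. A service at an empty station is ignored. The stationary law is

$$\pi(x)=\prod_i(1-\rho_i)\rho_i^{x_i}.$$

For a nonempty set B ⊂ ℤ₊^d∖{0}, let **p(B)** be the probability that a busy period, started by an arrival to the empty network, visits B. The main examples are:

- a *shared buffer*, B_n = {x : |x|_S ≥ n}, where |x|_S = Σ_{i∈S} x_i for a nonempty set S of stations;
- *individual buffers*, B = {x : x_i ≥ n_i for some i}.

We measure an unbiased estimator Y by its work-normalised relative second moment,

$$W(Y)=(\text{expected number of steps to generate }Y)\cdot\frac{E[Y^2]}{(EY)^2}.$$

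Averaging independent copies gives relative root mean square error ε ≤ 1 in at most 2W/ε² expected steps. Conversely, averaging needs at least W/2 steps even for ε = 1.

### Known results

Sezer [1], extending the tandem case [2], constructed importance sampling estimators for tree networks with a shared buffer or individual buffers of order n. They are asymptotically optimal, meaning that E[Y²]/p² = e^{o(n)}. Dupuis and Wang [3] extended this to all stable Jackson networks. Both constructions combine up to 2^d changes of measure.

Polynomial bounds in n were then proved for importance sampling in tandem networks [4]. For splitting in general networks, [5] gives the bound O(n^{2β+1}), where β is the number of most heavily loaded stations in S.

The best result I know is due to Blanchet [6]. For a fixed network, a fixed initial state and a shared buffer, he estimates the overflow probability to prescribed relative accuracy in **O(n)** operations. He also samples conditioned overflow paths in O(n) operations, which is optimal for that task.

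### New results

Let g_i = ((I−R)^{-1})_{ii}. It equals 1 in any network without feedback, and in particular in a tree. Define

$$\kappa=d\sum_{i=1}^d\frac{g_i}{(\sqrt{\mu_i}-\sqrt{\Lambda_i})^2}.$$

Then 1 ≤ κ ≤ 4d² max_i g_i/(μ_i(1−ρ_i)²).

Our algorithms use the number π(B) and samples from π_B = π(· | B). A *step* is one transition of the network or of its time reversal, or the killing of a simulated trajectory. At most one sample from π_B is used per step.

Section 6 supplies these inputs for both buffer structures. A sample costs O(d) arithmetic operations for individual buffers. For a shared buffer with n ≥ 2, it costs O(d² log n) operations after O(d³ log n) preprocessing.

**Theorem 1 (unbiased estimation).** For every stable Jackson network and every B, put

$$K=\begin{cases}\kappa&\text{if }\pi(B)\le \pi(0)^7/(72\kappa^2),\\ \kappa/\pi(0)&\text{otherwise.}\end{cases}$$

There is an explicit unbiased estimator Y of p(B) that takes at most 4K expected steps, has E[Y²] ≤ 26K p(B)², and satisfies

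$$W(Y)\le 52K.$$

Thus, for a fixed network, both the relative error and the number of steps are bounded uniformly over all overflow sets. The O(n) steps of [6] become O(1), and the total arithmetic becomes O(log n).

The factor 1/π(0) can be exponential in d. The next theorem removes it for every B.

**Theorem 2 (all overflow sets).** For every stable Jackson network, every B and all ε, δ ∈ (0,1/2), one can compute p̂ such that |p̂ − p(B)| ≤ εp(B) with probability at least 1−δ. The expected number of steps is

$$O\big(\kappa\,\varepsilon^{-2}L^3\log(L/\delta)\big),\qquad L=\lceil\log_4(16/\varepsilon)\rceil,$$

with an absolute implied constant.

To compare with earlier methods, let Ω be the set of possible paths from 0 that reach B before returning to 0, stopped on reaching B. Write P(ω) for the probability of ω ∈ Ω and |ω| for its length.

A *complete-path sampler* generates each ω ∈ Ω with some probability Q(ω) > 0, spending at least |ω| steps. It then outputs a value with conditional mean P(ω)/(λQ(ω)). If it generates no path of Ω, it outputs 0. This class contains the estimators of [1–4], counting the initial arrival as a step. It also contains time-reversed samplers that run from B down to 0, the approach of [6].

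Call B *increasing* if x ∈ B and y ≥ x imply y ∈ B. Both buffer structures are increasing.

**Theorem 3 (a barrier for complete paths).** If B is increasing, every complete-path sampler satisfies

$$W\ge\max\Big\{\min_{x\in B}\sum_i x_i,\ \frac1{8\kappa(\pi(0)+\pi(B))}\Big\}.$$

**Example.** Take d queues in tandem, all with load 1/2, sharing a buffer of size n ≥ 40d. Then κ ≤ 18d³ and π(0) = 2^{−d}. Markov's inequality gives π(B) ≤ 2^d(2/3)^n, so K = κ. Theorem 1 gives W ≤ 936d³, whereas every complete-path sampler has W ≥ max{n, 2^d/(288d³)}.

The same tools give two further results. For a shared buffer, let ρ = max_{i∈S} ρ_i. The order p(B_n) = Θ(n^{β−1}ρ^n) is known [5, 6]. Sharper approximations are known in special cases, such as overflow of one station [7] and tandem networks [8].

**Theorem 4 (sharp asymptotics).** For every stable Jackson network and every S, there are θ ∈ (0,1) and a polynomial Ψ of degree exactly β−1 such that

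$$p(B_n)=\rho^n\big(\Psi(n)+O(\theta^n)\big).$$

**Theorem 5 (other initial states).** Let B be increasing with π(B) ≤ π(0), and let x ∉ B∪{0}. Put v = ∏ρ_i^{−x_i} and ℓ = 1 + log(κ/π(B)). The probability of reaching B before 0 from x can be estimated to relative error ε, with probability at least 1−δ, in O(κ⁴v²ℓ ε^{−3} log(1/δ)) expected steps. The implied constant is absolute.

For fixed x this is linear in n, as in [6], and it is polynomial in κ.

**Scope.** The algorithms estimate probabilities and do not produce conditioned paths. The parameter κ is large in heavy traffic or when the rates have very different scales. Theorem 5 is not efficient for initial states of size comparable to n.

**Ideas used from elsewhere.** Starting from the stationary law on the overflow set comes from the time-reversal approach [9, 6]. The identities in Section 3 are standard in the potential theory of non-reversible chains and in transition path theory [10, 11]. Debiasing by random truncation follows [12, 13].

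Lemma 6 uses a one-particle comparison in the spirit of [14], and the quantities (√μ_i−√Λ_i)²/g_i appear in [15]. Extrapolation in a resetting rate was used numerically in [16]. Local estimates of effective resistance between two vertices of an undirected graph [17] are related to Theorem 2.

## 2. A Poincaré inequality

Inner products and unmarked norms are those of L²(π). Write f̄ = f − π(f), and let

$$\mathcal E(f)=\langle f,(I-P)f\rangle=\tfrac12\sum_{x,y}\pi(x)P(x,y)(f(y)-f(x))^2 .$$

**Lemma 6.** For all f ∈ L²(π),

$$\|\bar f\|^2\le\kappa\,\mathcal E(f).\tag{1}$$

*Proof.* Let e_1,…,e_d be the unit vectors, and let e_0 = 0. Put φ_00 = 0, φ_0k = λ_k, and φ_jk = Λ_j r_jk for j ≥ 1. Since π(x+e_j)μ_j = π(x)Λ_j,

$$\mathcal E(f)=\tfrac12\sum_x\pi(x)\sum_{j,k=0}^d\varphi_{jk}\big(f(x+e_k)-f(x+e_j)\big)^2 .$$

The route of one customer is a walk on {0,…,d} from the outside vertex 0 back to 0. It uses the edge (j,k) on average φ_jk/λ times. It visits i with probability Λ_i/(λg_i).

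If the route visits i, the parts before and after the first visit each contain a simple path between 0 and i, with at most d edges. For any u ∈ ℝ^{d+1}, Cauchy–Schwarz then gives

$$2(u_i-u_0)^2\le d\sum_{(j,k)\text{ on the route}}(u_k-u_j)^2 .$$

Take expectations over the route, set u_j = f(x+e_j), and average over x. With ∇_i f(x) = f(x+e_i) − f(x), we get

$$\Lambda_i\|\nabla_if\|^2\le d\,g_i\,\mathcal E(f).$$

Next consider one geometric coordinate with parameter ρ_i, and put f₀ = f − f(0). Then ‖f₀(·+1)‖ = ρ_i^{−1/2}‖f₀‖. The triangle inequality gives ‖∇f‖ ≥ (ρ_i^{−1/2}−1)‖f₀‖. Hence

$$\operatorname{Var}f\le\|f_0\|^2\le\frac{\Lambda_i\|\nabla f\|^2}{(\sqrt{\mu_i}-\sqrt{\Lambda_i})^2}.$$

Under a product measure, the variance is at most the sum of the expected variances in each coordinate (the Efron–Stein inequality). Summing over i proves (1). ∎

## 3. Capacities

Sections 3–5 apply to any irreducible chain on a countable set whose stationary law π satisfies (1) with some κ ≥ 1. Reversibility is not assumed.

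Let A and B be disjoint nonempty sets. Put a = π(A), b = π(B), C = (A∪B)^c and κ₀ = κ/a. Let σ be the first time t ≥ 0 with X_t ∉ C, and let τ be the first such time t ≥ 1. The *capacity* is

$$c=a\,P_{\pi_A}(X_\tau\in B).$$

For the network we take A = {0}, so that

$$p(B)=\frac{c}{\lambda\pi(0)}.\tag{2}$$

It therefore suffices to estimate c.

Let $P^*(x,y)=\pi(y)P(y,x)/\pi(x)$ be the time reversal, which has the same form 𝓔. Let h(x) = P_x(X_σ ∈ B), and define $h^*$ in the same way for $P^*$.

The function (I−P)h vanishes on C. It equals −P_x(X_τ ∈ B) on A and P_x(X_τ ∈ A) on B. Its mean is zero, so

$$c=b\,P_{\pi_B}(X_\tau\in A).\tag{3}$$

It follows that ⟨f,(I−P)h⟩ = c for every f ∈ L² with f = 0 on A and f = 1 on B. The same identity holds for the reversed chain and its capacity. Evaluating $\langle h^*,(I-P)h\rangle$ in both ways shows that the two capacities agree. Thus, for every such f,

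$$\langle f,(I-P)h\rangle=\langle h^*,(I-P)f\rangle=c.\tag{4}$$

In particular $\mathcal E(h)=\mathcal E(h^*)=c$, and (1) gives

$$\|\bar h\|^2\le\kappa c,\qquad\|\bar h^*\|^2\le\kappa c.\tag{5}$$

The variance of h is at least min_m (am² + b(1−m)²) = ab/(a+b). Therefore

$$\frac{ab}{\kappa(a+b)}\le c\le\min(a,b).\tag{6}$$

So b ≤ κ₀c always, and b ≤ 2κc when b ≤ a.

If f vanishes on A, then π(f)² ≤ (1−a)‖f‖². Combining this with (1) gives

$$\|f\|^2\le\kappa_0\,\mathcal E(f)\qquad(f=0\text{ on }A).\tag{7}$$

**The Green operator.** Let P_C be the restriction of P to C. By (7), the bounded operator I−P_C is coercive on L²(C), and hence invertible by the Lax–Milgram theorem. Let Gf be the unique u ∈ L² that vanishes off C and satisfies (I−P)u = f on C.

For f ≥ 0, letting r ↑ 1 in (I−rP_C)^{-1} = Σ_t r^t P_C^t shows that Gf(x) = E_x Σ_{t<σ} f(X_t). In particular, Gh(x) = E_x[σ; X_σ ∈ B].

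For u = Gf we have 𝓔(u) = ⟨u,f⟩. This equals ⟨ū,f⟩ when π(f) = 0. So (7) and (1) give, respectively,

$$\|Gf\|\le\kappa_0\|f\|,\qquad\text{and}\qquad\|\overline{Gf}\|\le\kappa\|f\|\ \text{ if }\pi(f)=0.\tag{8}$$

**Excursions that return to B.** For x ∈ C, reversing paths gives

$$b\sum_{t\ge1}P_{\pi_B}(X_t=x,\ t<\tau)=\pi(x)h^*(x).$$

Multiply by h(x), or by Gh(x), and sum over x ∈ C. The Markov property yields

$$\begin{aligned}m_1&:=b\,E_{\pi_B}[\tau;\,X_\tau\in B]\le b+\langle h^*,1_Ch\rangle=\langle h^*,h\rangle,\\ m_2&:=b\,E_{\pi_B}[\tau(\tau-1)/2;\,X_\tau\in B]=\langle h^*,Gh\rangle.\end{aligned}\tag{9}$$

## 4. Proof of Theorem 1

By (3), we need the probability that an excursion from B ends in A. Such excursions are long. We instead count the excursions that return to B, which are short in the following sense.

**Lemma 7.** Let K = κ if b ≤ a⁷/(72κ²), and K = κ₀ otherwise. Then m₁ ≤ 2Kc and m₂ ≤ 4K²c.

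*Proof.* By (7), both $\|h\|^2$ and $\|h^*\|^2$ are at most κ₀c. The case K = κ₀ now follows from (8) and (9).

Suppose that b ≤ a⁷/(72κ²). Put T = ⌈2κa^{−5/2}⌉, so that T ≤ 3κa^{−5/2}. Splitting according to whether σ < T gives

$$\pi(h)=P_\pi(X_\sigma\in B)\le Tb+\frac{\pi(Gh)}T .$$

Since b ≤ 2κc, the first term is at most

$$3\kappa a^{-5/2}\sqrt b\,\sqrt{2\kappa c}\le\tfrac12a\sqrt{\kappa c}.$$

By (8), the second term is at most κ₀^{3/2}√c/T ≤ ½a√(κc). The same argument applies to the reversed chain. Hence

$$\pi(h),\ \pi(h^*)\le a\sqrt{\kappa c}.$$

With (5), this gives $\|h\|^2,\|h^*\|^2\le2\kappa c$, and so m₁ ≤ 2κc. Finally, by (5), (8) and aκ₀ = κ,

$$m_2=\langle\bar h^*,G\bar h\rangle+\pi(h^*)\langle1,G\bar h\rangle+\pi(h)\langle h^*,G1\rangle\le(1+1+\sqrt2)\kappa^2c.\qquad∎$$

**The estimator.**

1. Draw N with P(N ≥ t) = F_t := (1+(t−1)/K)^{−2} for t ≥ 1. For example, take N = 1+⌊K(ξ^{−1/2}−1)⌋ with ξ uniform on (0,1).
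2. Independently draw X₀ from π_B, and run the original chain for min(τ,N) steps.
3. Set
$$Z=1-\frac{1\{\tau\le N,\ X_\tau\in B\}}{F_\tau},\qquad Y=\frac{\pi(B)}{\lambda\pi(0)}\,Z.$$

Individual values of Y may be negative.

Put q = c/b, and condition on the whole path of X. If X_τ ∈ A, then Z = 1. If X_τ ∈ B, then Z has conditional mean 0 and conditional second moment

$$\frac1{F_\tau}-1=\frac{2(\tau-1)}K+\frac{(\tau-1)^2}{K^2}.$$

By (3), EZ = q. So Y is unbiased, by (2). Lemma 7 gives

$$E[Z^2]\le q+\frac{2m_1}{bK}+\frac{2m_2}{bK^2}\le13q.$$

Since N is independent of X and EN ≤ 1+K ≤ 2K,

$$E\min(\tau,N)\le q\,EN+m_1/b\le4Kq\le 4K.$$

Therefore W(Y) ≤ 4Kq · 13/q = 52K. Also E[Y²]/p(B)² ≤ 13/q ≤ 26K, by (6). ∎

## 5. Proof of Theorem 2

We add restarts from stationarity, estimate the capacity of the restarted chain, and extrapolate to restart rate zero.

For z > 0, put s = z/(1+z) and P_z = (1−s)P + sΠ, where Π(x,·) = π. This chain has stationary law π, and

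$$(1+z)(I-P_z)f=(I-P)f+z\bar f.\tag{10}$$

Let c_z and h_z be its capacity and hitting function, and let c_0 = c.

**Lemma 8.** For 0 ≤ u < 1, the function Φ(u) = (1+u/κ)c_{u/κ} has an expansion Φ(u) = c + Σ_{k≥1} α_k u^k with |α_k| ≤ c.

*Proof.* Apply (4) to P_z with $f=h^*$. Then use (10), and (4) for P with f = h_z. This gives

$$(1+z)c_z=\langle h^*,(I-P)h_z\rangle+z\langle h^*,\bar h_z\rangle=c+z\langle\bar h^*,\bar h_z\rangle.$$

The function h_z − h vanishes off C. By (10), it satisfies (I−P)(h_z−h) = −z h̄_z on C. So h_z = h − zG h̄_z.

On functions of mean zero, define $\Gamma f=\overline{Gf}$. Then (I+zΓ)h̄_z = h̄, and ‖Γ‖ ≤ κ by (8). For z < 1/κ, the Neumann series gives

$$(1+z)c_z=c+\sum_{k\ge1}(-1)^{k-1}z^k\langle\bar h^*,\Gamma^{k-1}\bar h\rangle.$$

By (5), the k-th inner product has modulus at most cκ^k. ∎

**Lemma 9.** For η, δ ∈ (0,1/2), the capacity c_z can be estimated to relative error η, with probability at least 1−δ, in O(s^{−1}η^{−2} log(1/δ)) expected steps.

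*Proof.* A *trial* from A or B starts from π_A or π_B. At each step it is killed with probability s. Otherwise it makes a transition of P (a forward trial) or of $P^*$ (a reversed trial). It ends when it is killed or when a transition lands in A∪B. Define

$$\begin{aligned}k_A&=a\,\Pr(\text{a forward trial from }A\text{ is killed}),\\ k_A^*&=a\,\Pr(\text{a reversed trial from }A\text{ is killed}),\\ k_B^*&=b\,\Pr(\text{a reversed trial from }B\text{ is killed}),\\ \gamma&=a\,\Pr(\text{a forward trial from }A\text{ ends in }B).\end{aligned}$$

By path reversal, γ also equals b times the probability that a reversed trial from B ends in A.

*An exact formula.* Consider the P_z-chain just after a restart, when its law is π. The probability that it reaches A∪B before the next restart, and first does so in B, is

$$\sum_{t\ge0}(1-s)^tP_\pi(\sigma=t,\ X_t\in B)=\sum_{t\ge0}(1-s)^t\,b\,P^*_{\pi_B}(\tau>t)=\frac{k_B^*}s.$$

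The corresponding probability for A is $k_A^*/s$. The segments between restarts are independent and identically distributed. So after a restart, B is reached before A with probability $k_B^*/(k_A^*+k_B^*)$. Consequently,

$$c_z=\gamma+\frac{k_Ak_B^*}{k_A^*+k_B^*}.\tag{11}$$

We also need the bound

$$\min(k_A,k_B^*)\le3c_z.\tag{12}$$

Forward and reversed trials from A have the same probability of ending by a return to A. Hence $k_A^*\le k_A+\gamma$. If k_A ≤ γ, then (12) is immediate. Otherwise $k_A^*\le2k_A$, and the second term of (11) is at least $\min(k_A,k_B^*)/3$.

*Estimation.* A *round* consists of independent trials of one type, repeated until one is killed. Each step is a killing with probability s, so a round takes 1/s expected steps.

Let M be the number of trials in a round. Let M′ be one plus the number of its trials that end in the opposite set. Both variables are geometric on {1,2,…}, so each has variance at most its squared mean. We use the following five means.

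| Type of trial | EM | EM′ |
|---|---|---|
| forward from A | $a/k_A$ | $1+\gamma/k_A$ |
| reversed from B | $b/k_B^*$ | $1+\gamma/k_B^*$ |
| reversed from A | $a/k_A^*$ | not used |

By Chebyshev's inequality and the median-of-means method, O(η^{−2} log(1/δ)) rounds estimate all five to relative error η, with probability at least 1−δ. On this event we obtain the second term of (11) to relative error O(η).

Let $H=(1/k_A+1/k_B^*)^{-1}$, and let Σ be the sum of the two entries in the last column. Then γ = ΣH − 2H. Both ΣH and 2H are estimated to relative error O(η). The error in γ is therefore O(η(γ+H)), which is O(ηc_z) by (11) and (12). Rescaling η by an absolute constant finishes the proof. ∎

**Extrapolation.** For j = 1,…,L, put

$$u_j=\frac{j^2}{2L^2},\qquad w_j=\prod_{k\ne j}\frac{k^2}{k^2-j^2}=2(-1)^{j-1}\binom{2L}{L+j}\Big/\binom{2L}{L}.$$

These are the Lagrange weights for evaluation at 0. They satisfy

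$$\sum_j|w_j|\le4^L\Big/\binom{2L}L\le2\sqrt L.$$

On [0,1/2], Lemma 8 gives Φ ≤ 2c and |Φ^{(L)}|/L! ≤ 2^{L+1}c. The Lagrange remainder formula and the inequality L!/L^L ≤ 2^{1−L} now give

$$\Big|c-\sum_jw_j\Phi(u_j)\Big|\le2^{L+1}c\prod_ju_j=2c\,(L!/L^L)^2\le8\cdot4^{-L}c\le\varepsilon c/2.$$

Use Lemma 9 to estimate each Φ(u_j) to relative error η = ε/(8√L), with failure probability δ/L. With probability at least 1−δ, the further error in the weighted sum is at most 2√L · η · 2c = εc/2.

The restart probabilities satisfy 1/s_j ≤ 4κL²/j², so Σ_j 1/s_j = O(κL²). The total expected number of steps is therefore O(κL³ε^{−2} log(L/δ)). Equation (2) completes the proof of Theorem 2. ∎

## 6. Implementation for the two buffer structures

We count arithmetic operations, logarithms, exponentials, integer parts and uniform random numbers at unit cost. Computing Λ and κ takes O(d³) operations.

The reversed chain is the Jackson network with the same service rates, arrival rates Λ_i r_i0, routing probabilities Λ_j r_ji/Λ_i, and exit probabilities λ_i/Λ_i. A transition in either direction costs O(d).

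**Individual buffers.** Partition B according to the first overflowing station:

$$\pi(B)=\sum_i\rho_i^{n_i}\prod_{j<i}(1-\rho_j^{n_j}).$$

Choose i with probability proportional to its summand. Given i, the coordinates are independent. For j < i, x_j is geometric conditioned to be below n_j. The coordinate x_i is n_i plus a geometric variable, and the remaining coordinates are geometric. Sampling by inversion costs O(d).

**Shared buffer.** Number the stations so that S = {1,…,m}. List the customers in S in increasing order of station. Let J_k be the station of the k-th customer, with J₀ = 1 and with J_k = ∞ if there is no such customer. By memorylessness, under π the sequence J is a nondecreasing Markov chain. Its transition probabilities among the finite states are

$$U_{ij}=\rho_j\prod_{l=i}^{j-1}(1-\rho_l),\qquad i\le j\le m.$$

Hence π(B_n) = Σ_j (U^n)_{1j}.

To sample, draw J_n = j with probability proportional to (U^n)_{1j}, and fill in the path by bisection. Given J_k = i and J_l = j, the value at the midpoint t is y with probability proportional to (U^{t−k})_{iy}(U^{l−t})_{yj}.

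An interval with equal endpoint values is constant and needs no more work. At each depth, fewer than m intervals have unequal endpoint values. The intervals at depth k have length ⌊n/2^k⌋ or ⌈n/2^k⌉. So O(log n) precomputed matrix powers suffice, and the first n customers are placed in O(d² log n) operations.

Finally, add independent geometric numbers of customers to the stations j ≥ J_n, including all stations outside S. The result has law π(· | B_n).

## 7. Proof of Theorem 3

For a complete-path sampler, the expected number of steps is at least Σ_ω Q(ω)|ω|. Jensen's inequality gives λ²E[Y²] ≥ Σ_ω P(ω)²/Q(ω), and λEY = P(Ω). By Cauchy–Schwarz,

$$W\ge\Big(\sum_\omega \frac{P(\omega)}{P(\Omega)}\sqrt{|\omega|}\Big)^2=\big(E_0[\sqrt\tau\mid X_\tau\in B]\big)^2 .$$

The population grows by at most one per step, which gives the first bound.

For the second, drive two copies of the network with the same arrival and service events. This preserves the coordinatewise order. Comparing a copy started at 0 with a stationary copy gives P₀(X_t ∈ B) ≤ b for every t.

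By (6), P₀(X_τ ∈ B) = c/a ≥ b/(κ(a+b)). A union bound therefore gives

$$P_0(\tau\le t\mid X_\tau\in B)\le t\kappa(a+b)\qquad(t>0).$$

For t = 1/(2κ(a+b)) the right side is 1/2, so W ≥ t/4. ∎

## 8. Proof of Theorem 4

In this section, implied constants may depend on the network. Write m = |S| and b_n = π(B_n), and let c(n) be the capacity between {0} and B_n. By (3),

$$c(n)=b_n-\sum_{t\ge1}f_n(t),\qquad f_n(t)=P_\pi(X_0\in B_n,\ \tau=t,\ X_t\in B_n).$$

The generating function of |x|_S under π is a constant divided by

$$D(w)=\prod_{i\in S}(1-\rho_iw)=\sum_{k=0}^mD_kw^k.$$

It follows that b_n = Θ(n^{β−1}ρ^n).

**Long returns.** Let P° be the restriction of P to the nonzero states. For complex f vanishing at 0, inequality (7) gives

$$|\langle f,P^\circ f\rangle|\le\langle|f|,P|f|\rangle\le(1-1/\kappa_0)\|f\|^2 .$$

The spectral radius is at most the numerical radius, so ‖(P°)^t‖ = O(θ₁^t) for some θ₁ ∈ (0,1). Uniformly in n,

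$$f_n(t)\le\langle1_{B_n},(P^\circ)^t1_{B_n}\rangle=O(b_n\theta_1^t).\tag{13}$$

**Short returns.** Let ψ₁(x) = P_x(|X₁|_S < |x|_S). For t ≥ 2, let

$$\psi_t(x)=P_x\big(|X_j|_S<|x|_S\text{ for }0<j<t,\ \ |X_t|_S=|x|_S\big).$$

Put y_t(n) = Σ_{|x|_S=n} π(x)ψ_t(x). The process |X|_S changes by at most one per step, so a path from B_n cannot reach 0 in fewer than n steps. Hence

$$b_n-f_n(1)=y_1(n),\qquad f_n(t)=y_t(n)\quad(2\le t<n).$$

A station with at least t customers is nonempty before each of the first t steps. So ψ_t(x) depends only on the values min(x_i,t).

Split the series Σ_n y_t(n)w^n according to these values. Up to a constant, each coordinate i ∈ S contributes a factor w^k with k < t, or a factor w^t/(1−ρ_i w). Thus D(w)Σ_n y_t(n)w^n is a polynomial of degree at most mt. Equivalently,

$$\sum_{k=0}^mD_k\,y_t(n-k)=0\qquad(n>mt).\tag{14}$$

**Conclusion.** For large n, use (14) for t ≤ n/(2m) and (13) for larger t. This gives

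$$\sum_{k=0}^mD_k\,c(n-k)=O\big(n^{\beta-1}\rho^n\theta_1^{n/(2m)}\big).$$

So D(w)Σ_{n≥1} c(n)w^n is analytic in a disc of radius greater than 1/ρ. In a possibly smaller disc, still of radius greater than 1/ρ, the only zero of D is 1/ρ, with multiplicity β.

Subtracting the principal part of Σ c(n)w^n at 1/ρ gives

$$c(n)=\rho^n\big(\Psi_1(n)+O(\theta^n)\big)$$

for some θ ∈ (0,1) and a polynomial Ψ₁ of degree at most β−1. Since c(n) ≥ b_n/κ₀, the degree is exactly β−1. Now apply (2). ∎

## 9. Proof of Theorem 5

We must estimate h(x). The coupling in Section 7 shows that h and Ph are nondecreasing. Hence h(x) = Ph(x) ≥ Ph(0) = c/a. Since v = a/π(x) and b ≤ 2κc,

$$\frac c{\pi(x)}\le v\,h(x),\qquad\frac b{\pi(x)}\le2\kappa v\,h(x).\tag{15}$$

Let G(x,y) be the expected number of visits to y before σ, starting from x. Then G(x,x) is at most π(x) divided by the capacity between {0} and {x}. By (6) and π(x) ≤ a, this gives G(x,x) ≤ 2κ. Time reversal then gives

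$$\pi(x)G(x,y)=\pi(y)G^*(y,x)\le\pi(y)G(x,x)\le2\kappa\,\pi(y).\tag{16}$$

The chain P_z also satisfies (1), because κ ≥ 1. So (16) holds for its Green operator G_z.

**Bias from restarting.** The function ν = (I−P)h has mean zero, ‖ν‖₁ = 2c and |ν| ≤ 1. By (1), the semigroup e^{−t(I−P)} contracts mean-zero functions in L² by the factor e^{−t/κ}. It is also a contraction on L¹(π). Since h̄ = ∫₀^∞ e^{−t(I−P)}ν dt and b/κ ≤ 2c ≤ 1,

$$\|\bar h\|_1\le\int_0^\infty\min\big(2c,\sqrt{2c}\,e^{-t/\kappa}\big)\,dt\le2c\kappa\ell .$$

On C we have (I−P_z)(h−h_z) = s h̄, so h − h_z = sG_z h̄. By (16) and (15),

$$|h(x)-h_z(x)|\le\frac{2s\kappa\|\bar h\|_1}{\pi(x)}\le4s\kappa^2\ell v\,h(x).$$

Choose s = ε/(8κ²ℓv). The relative bias is then at most ε/2.

**Estimation.** Let χ be the probability that a forward trial started at x ends in B, and let ζ be the probability that it is killed. As in (11),

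$$h_z(x)=\chi+\zeta\,\frac{k_B^*}{k_A^*+k_B^*}.$$

Rounds as in Lemma 9 estimate the second term to relative error ε/8 in O(s^{−1}ε^{−2} log(1/δ)) expected steps.

Let V be the number of visits to x in a reversed trial from B. Path reversal gives χ = bE[V]/π(x). The Markov property gives E[V²] ≤ 2G(x,x)E[V] ≤ 4κE[V]. Using (15) and χ ≤ h(x),

$$\operatorname{Var}\big(bV/\pi(x)\big)\le4\kappa\frac b{\pi(x)}\chi\le8\kappa^2v\,h(x)^2 .$$

By median of means, O(κ²vε^{−2} log(1/δ)) trials estimate χ to within εh(x)/4. Each trial takes at most 1/s expected steps.

Give each of the two estimates failure probability δ/2. Since h_z(x) ≤ 2h(x), the bias and the two estimation errors total at most εh(x). The expected number of steps is O(κ⁴v²ℓε^{−3} log(1/δ)). ∎

## References

1. A. D. Sezer, Asymptotically optimal importance sampling for Jackson networks with a tree topology, *Queueing Systems* 64 (2010); arXiv:0708.3260.
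2. P. Dupuis, A. D. Sezer, H. Wang, Dynamic importance sampling for queueing networks, *Ann. Appl. Probab.* 17 (2007).
3. P. Dupuis, H. Wang, Importance sampling for Jackson networks, *Queueing Systems* 62 (2009).
4. J. Blanchet, P. Glynn, K. Leder, On Lyapunov inequalities and subsolutions for efficient importance sampling, *ACM Trans. Model. Comput. Simul.* 22 (2012).
5. J. Blanchet, K. Leder, Y. Shi, Analysis of a splitting estimator for rare event probabilities in Jackson networks, *Stochastic Systems* 1 (2011); arXiv:1007.5030.
6. J. Blanchet, Optimal sampling of overflow paths in Jackson networks, *Math. Oper. Res.* 38 (2013), 698–719.
7. D. R. McDonald, Asymptotics of first passage times for random walk in an orthant, *Ann. Appl. Probab.* 9 (1999).
8. A. D. Sezer, Hitting probabilities of constrained random walks representing tandem networks, arXiv:2105.05474.
9. V. Anantharam, P. Heidelberger, P. Tsoucas, Analysis of rare events in continuous time Markov chains via time reversal and fluid approximation, IBM Research Report (1990).
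10. A. Gaudillière, C. Landim, A Dirichlet principle for non reversible Markov chains and some recurrence theorems, *Probab. Theory Related Fields* 158 (2014).
11. P. Metzner, C. Schütte, E. Vanden-Eijnden, Transition path theory for Markov jump processes, *Multiscale Model. Simul.* 7 (2009).
12. D. McLeish, A general method for debiasing a Monte Carlo estimator, *Monte Carlo Methods Appl.* 17 (2011).
13. C.-H. Rhee, P. Glynn, Unbiased estimation with square root convergence for SDE models, *Oper. Res.* 63 (2015).
14. J. Hermon, J. Salez, A version of Aldous' spectral-gap conjecture for the zero range process, *Ann. Appl. Probab.* 29 (2019).
15. I. Ignatiouk-Robert, D. Tibi, Explicit Lyapunov functions and estimates of the essential spectral radius for Jackson networks, arXiv:1206.3066.
16. O. Blumer, S. Reuveni, B. Hirshberg, Stochastic resetting for enhanced sampling, arXiv:2210.00558.
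17. P. Peng, D. Lopatta, Y. Yoshida, G. Goranci, Local algorithms for estimating effective resistance, arXiv:2106.03476.
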